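# The embedding problem for finitely generated submonoids of virtually free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one can decide whether a finitely generated submonoid of a virtually free group embeds in a free monoid, answering a question of Silva and Zakharov. The free monoid may be replaced by any graded submonoid of a free group. In contrast, we construct a finitely generated submonoid $N$ of the free group of rank 2 such that no algorithm decides which finitely generated submonoids of that group embed in $N$. The positive results rest on an extension of Makanin's theorem to word equations combined with rational families of inequations. The negative result rests on the failure of this extension in free groups.

## 1. Introduction

Every finitely generated subgroup of a free group embeds in every non-abelian one. Nothing of the kind holds for finitely generated submonoids. They need not be finitely presented, and their relations can obstruct embeddings. For instance, the submonoid of $F(a,b)$ generated by $a$, $b$ and $a^{-1}b^{-1}ab$ embeds in no free monoid [SZ, Example 3.4].

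Presentations of subsemigroups of free semigroups were studied by Choffrut, Harju and Karhumäki [CHK]. Cain, Robertson and Ruškuc [CRR] showed that freeness can be tested for finitely generated subsemigroups of virtually free groups. Silva and Zakharov [SZ] solved the isomorphism problem for the submonoids of virtually free groups that are graded in the sense of [MMS]. They asked whether one can decide if a finitely generated submonoid of a free group embeds in a free monoid [SZ, Question 9.3].

We answer this question and settle the general *embedding problem*: given finitely generated submonoids $M$ and $N$ of virtually free groups, is there an injective homomorphism $M\to N$? The outcome depends on the target.

- **Free monoids:** the problem is decidable (Theorem 6.2).
- **Graded submonoids of free groups:** the problem is decidable, with both $M$ and $N$ as input (Theorem 6.3).
- **Arbitrary finitely generated submonoids of free groups:** the problem is undecidable, already for one fixed $N$ and with $M$ inside the free group of rank 2 (Theorem 8.4).

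Both sides of this dichotomy come from one kind of constraint. The homomorphisms from $M$ to a free monoid are the solutions $\sigma$ of a finite system of word equations. Makanin's algorithm [Mak] handles such systems, even with rational constraints on the unknowns [Sch]. Injectivity, however, requires infinitely many inequations. They can be collected into finitely many conditions
$$\sigma(L)\cap\sigma(L')=\emptyset,$$
where $L$ and $L'$ are rational sets of words *in the unknowns* and constants. We call these *disjointness constraints*. We prove that word equations with disjointness constraints are decidable in free monoids (Theorem 5.4). In free groups such constraints can simulate a register machine (Theorem 7.2), and we turn this simulation into an embedding problem.

The closest earlier result on infinite families of inequations is that of Havlena, Hečko, Holík and Lengál [HHHL]. They decide a constraint saying that one term is not a factor of another, together with chain-free equations. Here the equations are arbitrary and unknowns may occur under a Kleene star. Our proof follows a solution through increasing scales, as do Plandowski [Pla] and Jeż [Jez]. It uses critical factorizations to limit the ways in which a word can be parsed, a classical idea [Lot, Chapter 8], and it terminates by an argument familiar from well-structured transition systems [FS]. The undecidability proof uses a test word of Ivanov [Iv], and monoids that are instances of the universal monoid of a category (see [Weh]).

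Section 2 collects background. Section 3 introduces systems with disjointness constraints and treats solutions with few runs. Section 4 shows that, at any scale, a system can be replaced by one of bounded size. Section 5 compares consecutive scales and proves decidability, and Section 6 applies this to embeddings. Sections 7 and 8, which are independent of Sections 3–6, contain the undecidability results. Section 9 lists some open problems.

## 2. Preliminaries

We abbreviate "finitely generated" to f.g. The empty word is $1$, and $F(A)$ is the free group on $A$. Virtually free groups are given by finite presentations, and submonoids by finite generating sets.

### 2.1. Rational sets and graded monoids

By Benois' theorem, the reduced words representing a rational subset of $F(A)$ form an effectively computable rational language [Sak].

A monoid is *graded* if it has a finite generating set over which each element is represented by only finitely many words. We use three facts from [SZ].

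- **(G1)** A f.g. monoid is graded if and only if each element has finitely many factorizations into non-identity elements [SZ, Proposition 3.9]. In particular, f.g. submonoids of graded monoids are graded.
- **(G2)** One can decide whether a f.g. submonoid of a virtually free group is graded [SZ, Theorem 5.3].
- **(G3)** Suppose that such a submonoid $M$ is graded and is generated by a finite set $S\not\ni1$. One can compute a finite automaton, with labels $(s,1)$ and $(1,s)$ for $s\in S$, which accepts the pairs of words that are equal in $M$ [SZ, Lemma 6.3]. One can also compute a rational language containing exactly one word for each element of $M$ [SZ, proof of Theorem 8.1].

### 2.2. Periods and cuts

We refer to [Lot] for combinatorics on words. The *positions* of a word $w$ are $0,\dots,|w|$, and $w[i,j]$ is the factor between positions $i$ and $j$. A *run* is a maximal block of equal letters.

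Let $\operatorname{per}(w)$ be the least period of $w$, with $\operatorname{per}(1)=1$. It does not increase on passing to a factor, and two occurrences of a nonempty word $w$ start at least $\operatorname{per}(w)$ letters apart. By the theorem of Fine and Wilf, a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. A primitive word has exactly one conjugate $\lambda$ which is a Lyndon word, and $\operatorname{per}(\lambda)=|\lambda|$.

Fix an order on the alphabet. Given a nonempty word $m$, take its lexicographically greatest suffix for this order and for the opposite order on the letters. Let $m^+$ be the shorter of the two, and write $m=m^-m^+$. The position $|m^-|$ is the *cut* of $m$. Two words are *prefix-comparable* if one is a prefix of the other, and *suffix-comparable* is defined likewise. Crochemore and Perrin [CP] proved that the cut is a critical position:

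**(CP)** A nonempty word which is suffix-comparable with $m^-$ and prefix-comparable with $m^+$ has length at least $\operatorname{per}(m)$.

A position $i$ of a word $f$ is *$m$-compatible* if $f[0,i]$ is suffix-comparable with $m^-$ and $f[i,|f|]$ is prefix-comparable with $m^+$.

**Lemma 2.1.**

(i) *Let $w[i,j]$ and $w[i',j']$ be nonempty, with $i\le i'$ and $j\le j'$. Then the cut of the first factor does not lie to the right of the cut of the second.*

(ii) *Suppose that $|m|\le2\operatorname{per}(m)$. Apart from the cuts of occurrences of $m$, a word has at most four $m$-compatible positions.*

*Proof.* (i) It suffices to consider one order. Let the greatest suffixes start at $z$ and $z'$, and suppose that $z'<z$. Both positions lie in both factors. The word $w[z,j]$ is greater than the longer word $w[z',j]$, so it has the greater letter at a first mismatch. Hence $w[z,j']>w[z',j']$, contrary to the choice of $z'$.

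(ii) If $i<i'$ are compatible positions of $f$, then (CP) applies to $f[i,i']$, so $i'-i\ge\operatorname{per}(m)$. A compatible position which is not the cut of an occurrence satisfies $i<|m^-|$ or $i>|f|-|m^+|$. Each of these ranges contains at most two compatible positions. ∎

## 3. Equations with disjointness constraints

**Definition 3.1.** A *system* over a possibly infinite alphabet $C$ consists of:

- a finite set $\Omega$ of unknowns;
- finitely many equations $u=v$, with $u,v\in(C\cup\Omega)^*$;
- an automaton with a finite set $Q$ of states and edges labelled by elements of $C\cup\Omega$;
- a set $D\subseteq Q^4$.

Let $L_{pq}$ be the set of labels of paths from $p$ to $q$. A *solution* is a map $\sigma:\Omega\to C^*$ whose extension to a homomorphism fixing $C$ satisfies the equations and
$$\sigma(L_{pq})\cap\sigma(L_{rs})=\emptyset\qquad\text{for all }(p,q,r,s)\in D.$$
Its *length* is $\sum_X|\sigma(X)|$. The *size* of the system is $|\Omega|+|Q|$ plus the number of symbols in the equations.

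Over a finite alphabet, any finite list of disjointness constraints can be put in this form. This includes rational constraints $\sigma(X)\in R$, by taking $L=\{X\}$ and $L'=C^*\setminus R$.

A letter is *named* if it occurs in an equation. The *type* of a letter $c$ is the set of pairs of states joined by an edge labelled $c$. The *scheme* of a system records the following data, up to renaming: $\Omega$, $Q$, $D$, the equations, the edges labelled by unknowns or named letters, and the set of types of unnamed letters. The *multiplicity* of such a type is the number of unnamed letters having it. Systems of size at most $B$ have finitely many schemes, and these can be listed.

**Lemma 3.2.** *Let $\mathcal S$ and $\mathcal S'$ have the same scheme, and let $\sigma$ solve $\mathcal S$. Let $\iota$ be a type-preserving injection from the unnamed letters occurring in $\sigma$ to the unnamed letters of $\mathcal S'$, extended by the identity on named letters. Then $\iota\sigma$ solves $\mathcal S'$.*

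*Proof.* The equations are preserved. Extend $\iota^{-1}$ to a type-preserving map $\pi$ from the alphabet of $\mathcal S'$ to that of $\mathcal S$. Then $\pi(\iota\sigma(L'_{pq}))\subseteq\sigma(L_{pq})$ for all $p,q$. So a word violating a constraint of $\mathcal S'$ would yield one violating the corresponding constraint of $\mathcal S$. ∎

We next deal with solutions having few runs. Recall that Presburger sets are effectively finite unions of affine images of sets $\mathbb N^e$ [GS], and that the existential theory of $\mathbb N$ with addition and divisibility is decidable [Bel, Lip].

**Lemma 3.3.** *One can decide whether a Presburger set $P\subseteq\mathbb N^d$ contains a point $x$ satisfying finitely many given conditions*
$$a(x)\notin\mathbb Nb_1(x)+\dots+\mathbb Nb_k(x),$$
*where $a,b_1,\dots,b_k$ are affine forms with integer coefficients.*

*Proof.* We use induction on the number of conditions. Split $P$ according to the signs of the forms $b_i$, discard those that vanish, and parametrize. We may then assume that $P=\mathbb N^e$ and that each $b_i$ is everywhere positive or everywhere negative.

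Call a condition *mixed* if both signs occur in it. It then says that $\gcd(b_1(x),\dots,b_k(x))$ does not divide $a(x)$. In the other conditions we may assume that all $b_i$ are positive.

Suppose that in an unmixed condition some $b_i$ is a constant $\beta$. The coefficients of the other $b_j$ may be taken below $\beta$, so the condition is Presburger. The same holds if $k=0$. In these cases we absorb the condition into $P$ and apply induction.

So assume that the $b_i$ in unmixed conditions are nonconstant. If one of these conditions admits an identity of forms $a=\sum y_ib_i$ with $y_i\in\mathbb N$, which is decidable, the answer is negative. Otherwise we claim that the unmixed conditions can be ignored.

Let $x_0$ satisfy the mixed conditions, and let $E$ be the product of the corresponding greatest common divisors at $x_0$. Every $x\equiv x_0\pmod E$ satisfies these conditions too. For $x\in[T,2T]^e$ with $T\ge1$, the forms in unmixed conditions satisfy $b_i(x)\ge T$ and $|a(x)|\le\gamma T$, with $\gamma$ independent of $T$. A violation $a(x)=\sum y_ib_i(x)$ therefore has all $y_i\le\gamma$, and places $x$ on one of a fixed finite set of hyperplanes. For large $T$, these do not cover the points of the box congruent to $x_0$. This proves the claim.

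Finally, a mixed condition says that there are $g,h$ with $0<h<g$, $g\mid a(x)-h$ and $g\mid b_i(x)$ for all $i$. This is existential in addition and divisibility. ∎

**Lemma 3.4.** *There is a computable function $g$ with the following property. If a system of size at most $B$ has a solution with at most $n$ runs in total, then it has a solution of length at most $g(B,n)$.*

*Proof.* By Lemma 3.2 we may keep only the named letters, the letters of the given solution, and one letter of each type. This leaves a computable finite list of systems. For each of them there are finitely many ways to prescribe the letters of the runs. It suffices to decide, in each case, whether suitable positive run lengths $x=(x_1,\dots,x_d)$ exist. When they do, we find them by search.

The equations become linear conditions on $x$. Substitute the prescribed runs in the automaton and subdivide its edges, so that each edge carries a word $c^{x_i}$, $c$ or $1$. Let $K_c(p,q)$ be the set of exponents $k$ such that some path from $p$ to $q$ reads $c^k$. By Parikh's theorem, applied to paths as words in the edges, $K_c(p,q)$ is a computable finite union of sets $a(x)+\sum\mathbb Nb_i(x)$ with affine forms $a,b_i$.

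Draw an arc from $(p,r)$ to $(q,s)$ if $K_c(p,q)$ meets $K_c(r,s)$ for some $c$. A path reading a word is at a state at every boundary between runs of that word. Hence $\sigma(L_{pq})$ meets $\sigma(L_{rs})$ if and only if $(q,s)$ can be reached from $(p,r)$ along arcs.

Thus the constraints hold if and only if all arcs belong to one of the finitely many graphs on pairs of states in which no forbidden pair is reachable. For a fixed such graph, the absence of the other arcs is a conjunction of conditions as in Lemma 3.3. ∎

## 4. Markers

In this section and the next, $\mathcal S$ is a system over a finite alphabet $\Sigma$, and $\sigma$ is a solution. A quantity is *bounded* if it is at most a number computable from $\mathcal S$ alone, independently of $\sigma$. Put $\kappa=2|\Omega|+|\Sigma|$.

**Definition 4.1.** A *marker set* is a set $\mathcal W$ of at most $\kappa$ nonempty words, called *markers*, such that no marker is a proper factor of another and $|m|\le2\operatorname{per}(m)$ for every marker $m$.

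The marker occurrences in a word are ordered in the same way by their beginnings and by their ends. By Lemma 2.1(i), their cuts are weakly in this order too. At most $2\kappa$ of them cover any given letter.

For a marker $m$, define $um\circ mv=umv$. Every marker occurrence in this word lies in $um$ or in $mv$. A *return* from $m$ to $m'$ is a word which begins with $m$, ends with $m'$, and has exactly two marker occurrences. A word $w$ containing a marker factors uniquely as
$$w=h\circ c_1\circ\dots\circ c_k\circ t\qquad(k\ge0).$$
Here the *head* $h$ is the shortest prefix containing a marker, the *tail* $t$ is the shortest such suffix, and the $c_i$ are returns. Conversely, any head, returns and tail whose markers match can be glued in this way. The *core* of $w$ is the word $c_1\cdots c_k$ over the alphabet $C$ of all returns.

An unknown $X$ is *live* if $\sigma(X)$ contains a marker, and *dead* otherwise. The *pieces* are the letters of $\Sigma$, the values of the dead unknowns, and the heads and tails of the values of the live ones. Each piece contains at most one marker occurrence.

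A substitution $\tau:\Omega\to\Sigma^*$ *agrees with $\sigma$ at $\mathcal W$* if $\tau(X)=\sigma(X)$ for dead $X$, and $\tau(X)$ has the same head and tail as $\sigma(X)$ for live $X$. We then write $\bar\tau(X)$ for the core of $\tau(X)$.

**Lemma 4.2.** *There is a number $B$, computable from $\mathcal S$, with the following property. For every marker set $\mathcal W$ there is a system $\mathcal S(\mathcal W)$ over $C$, of size at most $B$ and with the live unknowns as its unknowns, such that:*

(i) *its solutions are exactly the maps $\bar\tau$, where $\tau$ solves $\mathcal S$ and agrees with $\sigma$ at $\mathcal W$;*

(ii) *each named letter is a factor of a product of at most $B$ pieces.*

*Proof.* For live $X$, write the head and tail of $\sigma(X)$ as $h_Xm_X$ and $m'_Xt_X$, where $m_X,m'_X$ are markers. Regard each return as an edge between its two markers. The admissible values of $\bar\tau(X)$ are then the paths from $m_X$ to $m'_X$. Adding a sink gives a complete deterministic automaton with at most $\kappa+1$ states, so we can impose this condition as a rational constraint of bounded size. It remains to translate the equations and constraints of $\mathcal S$.

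*Equations.* Let $u$ be one side of an equation, and let $X_1,\dots,X_k$ be the successive occurrences of live unknowns in $u$. Then $\tau(u)$ is obtained by gluing words $w_0,\dots,w_k$ alternately with the cores $\bar\tau(X_i)$. Each $w_i$ is independent of $\tau$ and is a product of boundedly many pieces, so it has boundedly many marker occurrences.

If $\sigma(u)$ contains no marker, then $\tau(u)=\sigma(u)$. Otherwise $\tau(u)$ has the head and tail of $\sigma(u)$, and its core is $\bar\tau(\bar u)$, where
$$\bar u=\operatorname{core}(w_0)\,X_1\operatorname{core}(w_1)\cdots X_k\operatorname{core}(w_k).$$
Since $\sigma(u)=\sigma(v)$, an equation $u=v$ can be discarded in the first case and replaced by $\bar u=\bar v$ in the second. The new equations have bounded length, and (ii) holds.

*Constraints.* We first modify the automaton of $\mathcal S$, allowing words as labels. For dead $X$, relabel each $X$-edge by $\sigma(X)$. For live $X$, replace each $X$-edge $e$ from $p$ to $q$ by
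$$p\xrightarrow{\ h_Xm_X^-\ }e'\xrightarrow{\ X\ }e''\xrightarrow{\ (m'_X)^+t_X\ }q.$$
Call the edges not labelled by unknowns *fixed*. Their labels are factors of pieces.

For a return $c$, let $\langle c\rangle$ be its factor between the cuts of its two markers. Extend this to a homomorphism $C^*\to\Sigma^*$. If the middle edge above is read as $\langle\bar\tau(X)\rangle$, then the three edges spell $\tau(X)$.

A *point* is a state of the modified automaton or an interior position of the label of a fixed edge. Write $y\xrightarrow{w}y'$ if $w$ can be read from the point $y$ to the point $y'$ along fixed edges. All states count as $m$-compatible. By Lemma 2.1(ii), each marker $m$ has boundedly many $m$-compatible points.

The new automaton has as states the pairs $(m,y)$, with $m\in\mathcal W$ and $y$ an $m$-compatible point. Its edges are:

- $(m,y)\xrightarrow{c}(m',y')$, whenever $c$ is a return from $m$ to $m'$ and $y\xrightarrow{\langle c\rangle}y'$;
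- $(m_X,e')\xrightarrow{X}(m'_X,e'')$, for each edge $e$ labelled by a live unknown $X$.

For each $(p,q,r,s)\in D$, we forbid every quadruple $((m,y_1),(m',y_2),(m,y_3),(m',y_4))$ for which there are $u,v\in\Sigma^*$ with
$$p\xrightarrow{u}y_1,\qquad r\xrightarrow{u}y_3,\qquad y_2\xrightarrow{v}q,\qquad y_4\xrightarrow{v}s.$$
If $\pi\in C^*$ witnesses that $\bar\tau$ violates such a constraint, then $u\langle\pi\rangle v\in\tau(L_{pq})\cap\tau(L_{rs})$.

Conversely, let $w\in\tau(L_{pq})\cap\tau(L_{rs})$. If $w$ contained no marker, the two paths would use no live unknown, and $\sigma$ would violate the same constraint. So let $m_0,\dots,m_k$ be the marker occurrences in $w$, with cuts $z_0\le\dots\le z_k$, and let $c_1\cdots c_k$ be the core.

Consider either path in the modified automaton. A passage through a live edge $e$ reads an occurrence of some $\tau(X)$. This occurrence contains an interval $m_i,\dots,m_j$ of marker occurrences. Hence $\bar\tau(X)=c_{i+1}\cdots c_j$, and the path is at $e'$ at position $z_i$ and at $e''$ at position $z_j$. Different passages give disjoint intervals of indices.

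For an index $l$ outside these intervals, the path reaches $z_l$ along fixed edges. The point that it occupies there is $m_l$-compatible, because both $m_l$ and the label of the current edge occur in $w$.

We obtain a path in the new automaton whose label is sent by $\bar\tau$ to $c_1\cdots c_k$. The two paths together violate one of the new constraints, with $u=w[0,z_0]$ and $v=w[z_k,|w|]$. This proves (i). ∎

## 5. Solvability is decidable

We now choose a marker set for each scale. For $\ell\ge1$, let $\Pi_\ell$ be the set of words which have least period greater than $\ell$ or contain a Lyndon word of length $\ell$. This is an ideal of $\Sigma^*$, and $\Pi_{\ell+1}\subseteq\Pi_\ell$. A word is *$\ell$-minimal* if it lies in $\Pi_\ell$ and none of its proper factors does.

Put $\mathcal W_1=\Sigma$, the set of all 1-minimal words. For $\ell\ge2$, let $\mathcal W_\ell$ consist of the first and last $\ell$-minimal factors of those $\sigma(X)$ which lie in $\Pi_\ell$. Thus $X$ is live for $\mathcal W_\ell$ exactly when $\sigma(X)\in\Pi_\ell$. Its head and tail are then the shortest prefix and suffix of $\sigma(X)$ in $\Pi_\ell$.

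Let $\rho_\ell(w)$ be the number of runs in the core of $w$ with respect to $\mathcal W_\ell$, and $0$ if $w$ contains no marker.

**Lemma 5.1.**

(i) *Each $\mathcal W_\ell$ is a marker set, and $\mathcal W_\ell=\emptyset$ for large $\ell$.*

(ii) *A substitution agreeing with $\sigma$ at $\mathcal W_{\ell+1}$ also agrees with it at $\mathcal W_\ell$.*

(iii) *We have $\max(\rho_\ell(u),\rho_\ell(v))\le\rho_\ell(uv)\le\rho_\ell(u)+\rho_\ell(v)+2\kappa+1$.*

(iv) *The values of $\rho_\ell$ on the pieces for $\mathcal W_{\ell+1}$ are bounded, independently of $\ell$.*

*Proof.* (i) Let $m$ be $\ell$-minimal. Either $m$ is a Lyndon word of length $\ell$, and then $|m|=\operatorname{per}(m)$, or $q=\operatorname{per}(m)>\ell$. In the second case, deleting the last letter leaves a word $m'$ with a period $p\le\ell$. If $|m'|\ge p+q$, then $m'$ has period $\gcd(p,q)$. So does $m$, since it has period $q$, and this is impossible. Hence $|m|\le p+q<2q$. The other assertions are clear.

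(ii) This follows from $\Pi_{\ell+1}\subseteq\Pi_\ell$ and the description of heads and tails.

(iii) At most $2\kappa$ marker occurrences straddle the boundary between $u$ and $v$.

(iv) After deleting at most one end letter, a piece lies outside $\Pi_{\ell+1}$. By (iii), it suffices to consider $w\notin\Pi_{\ell+1}$. A word with least period $\ell+1$ and length greater than $2\ell$ contains a Lyndon word of length $\ell+1$. Hence $|w|\le2\ell$ or $\operatorname{per}(w)\le\ell$.

In the first case each marker of $\mathcal W_\ell$ occurs at most twice in $w$, since its least period is at least $\ell$. In the second case, a marker occurring in $w$ must be a Lyndon word $\lambda$ of length $\ell$, and then $w$ is a factor of a power of $\lambda$. No other marker occurs, and the core is a power of the single return $\lambda\lambda$. ∎

A return at scale $\ell+1$ may be complicated at scale $\ell$. The next lemma supplies simple substitutes.

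**Lemma 5.2.** *There is a number $K$, computable from $\mathcal S$, with the following property. Let $c$ be a letter of $\mathcal S(\mathcal W_{\ell+1})$ with $\rho_\ell(c)>K$. Then for every $n\ge1$ there are $n$ distinct letters $c'$ of the same type with $\rho_\ell(c')\le Kn$.*

*Proof.* Let $c$ go from $m$ to $m'$. A word is a return from $m$ to $m'$ exactly when it lies in $m\Sigma^+\cap\Sigma^+m'$ but not in $\Sigma^+\mathcal W_{\ell+1}\Sigma^+$. Its type is then determined by its membership in boundedly many languages
$$m^-\{v\mid y\xrightarrow{v}y'\}(m')^+,$$
where $y,y'$ are compatible points as in Lemma 4.2.

Combine automata for all these languages into one automaton $\mathcal N$. It has boundedly many edges, each labelled by a factor of a piece for $\mathcal W_{\ell+1}$. Call two words *equivalent* if they label paths between the same pairs of states of $\mathcal N$. Every word equivalent to $c$ is a return of the same type.

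For the rest of the proof, markers, returns and cores refer to $\mathcal W_\ell$. A return is *special* if it occurs in the core of an edge label of $\mathcal N$. By Lemma 5.1(iv), there are boundedly many special returns.

Let $P$ consist of the states of $\mathcal N$ and the following positions in its edge labels:

- the positions which are compatible with some marker without being the cut of an occurrence of it;
- the cuts of the first and last marker occurrences;
- the cuts of the marker occurrences lying between two different returns.

By Lemmas 2.1(ii) and 5.1(iv), $P$ has bounded size.

Let $w$ have core $c_1\cdots c_k$. An index $i$ with $0<i<k$ is a *break* if $c_i\ne c_{i+1}$ or $c_i$ is not special. There are at least $\rho_\ell(w)-1$ breaks. At the cut of the marker between $c_i$ and $c_{i+1}$, for a break $i$, every path of $\mathcal N$ reading $w$ is at an element of $P$. Indeed, otherwise $c_i$ and $c_{i+1}$ would be equal consecutive returns in an edge label.

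Divide $w$ at the cuts of its breaks. Each resulting factor defines a binary relation on $P$, namely the set of pairs between which it can be read. The product of these relations, restricted to states, determines the equivalence class of $w$.

The *signature* of a break $i$ records the marker at $i$, the return $c_i$ if it is special, and the product of the relations up to $i$. The number of possible signatures is at most a bounded number $K_0$.

Suppose that breaks $i<j$ have the same signature. Delete or repeat the segment $c_{i+1}\cdots c_j$ of the core. The new junctions are again breaks: either $c_i=c_j$ is special and differs from both $c_{i+1}$ and $c_{j+1}$, or neither $c_i$ nor $c_j$ is special. Since the partial products at $i$ and $j$ agree, the new word is equivalent to $w$.

Put $K=2K_0+1$. Then $c$ has more than $K_0$ breaks. Among equivalent words with more than $K_0$ breaks, choose one with as few breaks as possible. Two of its first $K_0+1$ breaks have the same signature. By minimality it has at most $2K_0$ breaks, since deleting the segment between these two removes at most $K_0$. Taking $1,\dots,n$ copies of that segment gives $n$ distinct equivalent words, each with at most $(n+1)K_0$ breaks. ∎

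**Lemma 5.3.** *There is a function $f$, computable from $\mathcal S$, such that for all $\ell,n\ge1$, if $\mathcal S(\mathcal W_{\ell+1})$ has a solution of length at most $n$, then $\mathcal S(\mathcal W_\ell)$ has one of length at most $f(n)$.*

*Proof.* The given solution uses at most $n$ letters, and at most $B$ letters are named. By Lemmas 5.2 and 3.2, we may arrange that each unnamed letter which it uses satisfies $\rho_\ell\le K(n+B)$. On named letters $\rho_\ell$ is bounded, by Lemmas 4.2(ii) and 5.1.

Let $\tau$ be the corresponding solution of $\mathcal S$. Each $\tau(X)$ is a product of factors of at most two pieces and at most $n$ of these letters. By Lemma 5.1, $\sum_X\rho_\ell(\tau(X))$ is at most a computable function of $n$, and $\tau$ agrees with $\sigma$ at $\mathcal W_\ell$. Its cores at scale $\ell$ therefore solve $\mathcal S(\mathcal W_\ell)$ with a computably bounded number of runs. Apply Lemma 3.4. ∎

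**Theorem 5.4.** *It is decidable whether a finite system of word equations and disjointness constraints over a finite alphabet has a solution.*

*Proof.* Given $\mathcal S$, compute $B$ and $f$. This does not require a solution, and we may assume that $f(n)\ge n$. For $n\ge1$, let $\mathcal T_n$ be the class of systems of size at most $B$, over arbitrary alphabets, having a solution of length at most $n$.

By Lemma 3.2, membership in $\mathcal T_n$ depends only on the scheme and on the multiplicities truncated at $n$. It is also preserved when multiplicities increase. For each scheme, the finite multiplicity vectors in $\mathcal T_1,\mathcal T_2,\dots$ thus form an ascending chain of upward closed subsets of some $\mathbb N^d$. By Dickson's lemma these chains stabilize. Hence
$$\mathcal T_n=\mathcal T_{f(n)}$$
for some $n$. This equality can be tested on the finitely many systems with multiplicities at most $f(n)$. So we can find such an $n$.

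Suppose that $\mathcal S$ has a solution $\sigma$. For large $\ell$, the system $\mathcal S(\mathcal W_\ell)$ has no unknowns and belongs to $\mathcal T_n$. By Lemma 5.3 and descending induction, $\mathcal S(\mathcal W_1)\in\mathcal T_n$. Since $\mathcal W_1=\Sigma$, this gives a solution of $\mathcal S$ of length at most $n+|\Omega|$. It remains to test all substitutions up to that length, and each test only involves intersecting rational languages. ∎

## 6. Embedding in a free monoid

We first express injectivity through disjointness constraints.

**Lemma 6.1.** *Let $M$ be a graded submonoid of a virtually free group, generated by a finite set $S\not\ni1$. One can compute a finite set $\mathcal R$ of pairs of words over $S$ and a finite set $\mathcal D$ of pairs of rational languages over $S$ with the following property. A homomorphism $\varphi$ from $S^*$ to a group induces an embedding of $M$ if and only if*
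$$\varphi(u)=\varphi(v)\ \text{ for }(u,v)\in\mathcal R,\qquad\varphi(L)\cap\varphi(L')=\emptyset\ \text{ for }(L,L')\in\mathcal D.$$

*Proof.* For $\mathcal R$ we use the argument of [SZ, Lemma 7.1]. Take the first automaton of (G3), trim and with one initial state, and let $k$ be its number of states. Let $\mathcal R$ consist of the labels of its successful paths of length less than $2k$.

Suppose that $\varphi$ respects $\mathcal R$. For each state $q$, choose a shortest path to $q$ from the initial state, with label $(u_q,v_q)$, and put $\lambda(q)=\varphi(u_q)^{-1}\varphi(v_q)$. Then $\lambda=1$ at the initial and terminal states. Completing paths by a shortest route to a terminal state shows that $\lambda(q)=\varphi(x)^{-1}\lambda(p)\varphi(y)$ for every edge from $p$ to $q$ labelled $(x,y)$. Hence $\varphi$ respects all relations of $M$.

Now let $Z$ be the rational language of (G3). The induced homomorphism is injective exactly when $\varphi$ is injective on $Z$. For each of the finitely many left quotients $Y=\{u\mid wu\in Z\}$, put $Y_s=Y\cap sS^*$ for $s\in S$, and $Y_1=Y\cap\{1\}$. Let $\mathcal D$ consist of all pairs $(Y_s,Y_{s'})$ with $s\ne s'$. Cancelling the longest common prefix of two distinct words of $Z$ proves the claim. ∎

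**Theorem 6.2.** *It is decidable whether a f.g. submonoid of a virtually free group embeds in a free monoid.*

*Proof.* By (G1) and (G2), we may assume that the submonoid is graded. If it embeds in a free monoid, then it embeds in $\{a,b\}^*\subseteq F(a,b)$. Regard the generators as unknowns, and apply Lemma 6.1 and Theorem 5.4. ∎

The same proof applies to any monoid given by a finite complete rewriting system: take the rules for $\mathcal R$ and the irreducible words for $Z$.

**Theorem 6.3.** *Given a f.g. submonoid $M$ of a virtually free group and a graded submonoid $N$ of a free group $F(A)$, it is decidable whether $M$ embeds in $N$.*

*Proof.* Again we may assume that $M$ is graded. Let $S,\mathcal R,\mathcal D$ be as in Lemma 6.1. Let $R$ be the language of reduced words of $N$, accepted by an automaton with $k$ states, and put $\gamma=k^2$.

Fewer than $\gamma$ pairs of letters cancel in a product of two elements of $N$. Otherwise there are words $ux$ and $x^{-1}v$ in $R$ with $|x|\ge\gamma$. Two positions of $x$ then carry the same pair of states in the two accepting paths. This gives $x=x_1x_2x_3$, with $x_2\ne1$, such that $ux_1x_2^ix_3$ and $x_3^{-1}x_2^{-i}x_1^{-1}v$ lie in $R$ for all $i\geq 0$. So $uv$ has infinitely many factorizations, contrary to (G1).

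We look for the reduced words $\varphi(s)$, $s\in S$. For each $s$, guess either a word of $R$ of length less than $2\gamma$, or an expression $\alpha_sX_s\beta_s$ with $|\alpha_s|=|\beta_s|=\gamma$. Here $X_s$ is an unknown over the alphabet $A\cup A^{-1}$, subject to the rational constraint $\alpha_sX_s\beta_s\in R$. There are finitely many guesses. Fix one, and let $\sigma$ be any substitution satisfying these constraints, with $\varphi$ the resulting homomorphism.

Consider a transducer whose state is a reduced word $b$ of length at most $\gamma$, initially empty. On reading $s$, it appends the guess for $s$ to $b$ and freely reduces, treating $X_s$ as a letter. It keeps the last $\gamma$ letters, or all of them if there are fewer, and outputs the rest.

Suppose that after reading $u$ its output is $o$ and its state is $b$. We claim that, for every $n\in N$, the reduced form of $\varphi(u)n$ is $\sigma(o)$ followed by the reduced form of $bn$. This follows by induction from the cancellation bound. Cancellation never exhausts $\alpha_s$, and whenever output is produced, it is protected by the $\gamma$ letters that are kept.

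Putting $\eta(u)=ob$, we obtain a rational function $\eta$, independent of $\sigma$, such that $\sigma(\eta(u))$ is the reduced form of $\varphi(u)$. Applying $\eta$ to $\mathcal R$ and $\mathcal D$ gives word equations and disjointness constraints over $A\cup A^{-1}$. Theorem 5.4 decides them. ∎

## 7. Disjointness constraints in free groups

We now show that Theorem 5.4 fails in free groups, even without equations. We only need conditions of the form
$$\sigma(X)K\cap K'\sigma(Y)=\emptyset,\tag{$*$}$$
where $X,Y$ are distinct unknowns and $K,K'$ are rational subsets of a free group $F(\Sigma)$.

We use Minsky's one-register machines [Min, §14.2]. Such a machine can multiply its register by 2 or 3, or test it for divisibility by 2 or 3 and divide if the test succeeds. Fix one for which halting from a given initial value $n\ge1$ is undecidable.

View the machine as a finite directed graph with distinct start and halting vertices. Each edge $j$ carries a set of residues modulo 6 and numbers $p_j,q_j\in\{1,2,3\}$. The edge can be followed when the register has one of these residues. The register is then divisible by $q_j$ and is multiplied by $p_j/q_j$. By adding idle edges, we may assume that there are no loops and that only one edge $j_0$ meets the start vertex.

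The alphabet $\Sigma$ consists of a letter $a$ and of *separators*: a symbol $\#$, and symbols $c_j,\bar c_j,d_j,\bar d_j$ for each edge $j$. Each unknown $X$ will range over a rational language $R_X$.

One unknown $O$ describes the computation. Its language consists of the words in
$$a^*\,\#\,a^{n_0}c_{j_1}a^{n_1}\cdots c_{j_k}a^{n_k}\,\#\,a^*,$$
where $j_1\cdots j_k$ is a path from the start to the halting vertex and each $n_{i-1}$ has a residue allowed by $j_i$.

For each edge $j$ there are four more unknowns $T_{cd}$, called *tables*, with $c\in\{c_j,\bar c_j\}$ and $d\in\{d_j,\bar d_j\}$. The language of $T_{cd}$ is
$$a^*\,d\,c\,d\,a^{q_j}c\,a^{p_j}d\,(a^*c\,a^*d)^*\,a^*.$$
Between its first and last $d$, a table thus lists exponents $\alpha_0,\beta_0,\dots,\alpha_r,\beta_r$, where $r\ge1$ and the first four are $0,0,q_j,p_j$.

For a separator $e$, an *$e$-entry* of a word is a pair $(i,k)$ such that the word has a factor $s\,a^ie\,a^ks'$, where $s,s'$ are separators different from $e$. The $c$-entries of $T_{cd}$ are the $(\alpha_i,\beta_i)$, and its $d$-entries are the $(\beta_i,\alpha_{i+1})$.

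**Lemma 7.1.** *Let $Y=T_{cd}$ be a table, and let $X$ be an unknown whose alphabet shares with that of $Y$ only $a$ and one separator $e$. Let $I,J\subseteq\mathbb Z$ be rational. For $\sigma(X)\in R_X$ and $\sigma(Y)\in R_Y$, the following is equivalent to a condition $(*)$:*

> *there are no $e$-entries $(i,k)$ of $\sigma(X)$ and $(i',k')$ of $\sigma(Y)$ with $i-i'\in I$ and $k-k'\in J$.*

*The same holds if $(i',k')$ is restricted to be the last $e$-entry or, when $e=c$, the first.*

*Proof.* Let $\Sigma_X$ be the alphabet of $X$, and let $\Delta=\Sigma_X\setminus\{a,e\}$. Put $U=\Sigma_X^*\Delta$ and $V=\Delta\Sigma_X^*$. Define $U',V'$ in the same way for $Y$. Take
$$K=V^{-1}a^{-J}V',\qquad K'=Ua^IU'^{-1}.$$
Then $(*)$ fails exactly when $g\in a^Ig'a^J$ for some
$$g=u^{-1}\sigma(X)v^{-1},\qquad g'=u'^{-1}\sigma(Y)v'^{-1},$$
with $u,v,u',v'$ in $U,V,U',V'$ respectively. Forbidden entries clearly give such $g$ and $g'$.

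Conversely, the relation forces $g,g'\in F(\Sigma_X)\cap F(\Sigma_Y)=F(a,e)$. The reduced form of $g$ is $u_1^{-1}wv_1^{-1}$, where $u_1$ is a suffix of $u$, $w$ is a factor of $\sigma(X)$, and $v_1$ is a prefix of $v$. If $u_1$ or $v_1$ were nonempty, it would contain a letter of $\Delta$. Hence $g$ is a positive word and $\sigma(X)=ugv$ letter by letter. Similarly $\sigma(Y)=u'g'v'$.

Since the separators of a table alternate, $g'=a^{i'}ea^{k'}$. So $g=a^iea^k$, and we have forbidden entries.

For the last entry, replace $V'$ by $da^*$ if $e=c$, and by $ca^*da^*$ if $e=d$. For the first entry, replace $U'$ by $a^*d$. ∎

**Theorem 7.2.** *For each $n\ge1$ one can compute a finite list $\mathcal C_n$ of conditions $(*)$ which has a solution with all $\sigma(X)\in R_X$ if and only if the machine halts from $n$. Moreover:*

(i) *only one of the rational sets depends on $n$, and it has the form $K_1a^nK_2$ with $K_1,K_2$ fixed;*

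(ii) *a solution remains a solution when its values are multiplied on either side by nonnegative powers of $a$.*

*Proof.* For each edge $j$, with $p=p_j$ and $q=q_j$, we impose the following rules. Each is expressible by Lemma 7.1.

1. Let $(\alpha,\beta)$ and $(\alpha',\beta')$ be $c$-entries of two different tables with the same letter $c$. If $\alpha=\alpha'+q$, then $\beta=\beta'+p$. If $(\alpha',\beta')$ is last, then $\alpha\le\alpha'$.
2. Let $(\beta,\alpha)$ and $(\beta',\alpha')$ be $d$-entries of two different tables with the same letter $d$. If $\beta=\beta'+p$, then $\alpha=\alpha'+q$. If $(\beta',\alpha')$ is last, then $\alpha\le\alpha'$.
3. Let $(m,m')$ be a $c_j$-entry of $O$, and $(\alpha,\beta)$ a $c_j$-entry of $T_{c_jd_j}$. If $m=\alpha$, then $m'=\beta$. If $(\alpha,\beta)$ is last, then $m\le\alpha$.

Finally, we require $n_0=n$. For this we compare the unique $c_{j_0}$-entry of $O$ with the first entry $(0,0)$ of $T_{c_{j_0}d_{j_0}}$, taking $I=n+(\mathbb Z\setminus\{0\})$ and $J=\mathbb Z$. Properties (i) and (ii) are clear.

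A halting computation gives a solution: take $\alpha_i=iq$ and $\beta_i=ip$ in all four tables of each edge, up to a common large index.

Conversely, consider a solution and an edge $j$. Let $r$ be the least final index among its four tables. We claim that $\alpha_i=iq$ and $\beta_i=ip$ in all four tables, for $i\le r$. This holds for $i=0,1$. Assume it up to $i$, where $1\le i<r$. Rule 2 compares $(ip,\alpha_{i+1})$ in any table with $((i-1)p,iq)$ in its partner, and gives $\alpha_{i+1}=(i+1)q$. Rule 1 then gives $\beta_{i+1}=(i+1)p$.

The inequalities in rules 1 and 2 show that the four tables have the same last $\alpha$, which must be $rq$. By rule 3, a $c_j$-entry $(m,m')$ of $O$ satisfies $m\le rq$. Since $q\mid m$, the pair $(m,mp/q)$ is an entry of $T_{c_jd_j}$. Thus $m'=mp/q$, and $O$ describes a halting computation from $n$. ∎

## 8. The embedding problem is undecidable

We first build a monoid on which a substitution is injective exactly when it solves $\mathcal C_n$. We then enlarge both this monoid and its target so that every embedding comes from a substitution.

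### 8.1. Monoids of labelled graphs

Let $\Gamma$ be a finite directed graph with vertex set $V$ and edges labelled by elements of a group $G$. Let $\Lambda(p,q)\subseteq G$ be the set of labels of paths from $p$ to $q$, including the empty path when $p=q$. We write $\operatorname{Mon}(\Gamma)$ for the submonoid of $G*F(V)$ generated by the elements $pgq^{-1}$, one for each edge $p\xrightarrow{g}q$.

Normal forms in $G*F(V)$ are written as sequences of letters of $V^{\pm1}$ alternating with possibly trivial elements of $G$.

**Lemma 8.1.**

(i) *Let $\theta:G\to G'$ be a homomorphism, extended by the identity on $V$. It is injective on $\operatorname{Mon}(\Gamma)$ if and only if it is injective on every $\Lambda(p,q)$.*

(ii) *The group of units of $\operatorname{Mon}(\Gamma)$ is generated by the $pgq^{-1}$ with $g\in\Lambda(p,q)$ and $g^{-1}\in\Lambda(q,p)$.*

(iii) *For $m\in\operatorname{Mon}(\Gamma)$ and $p\in V$, the normal form of $p^{-1}m$ begins with $hs^{-1}$ for some $s\in V$ and $h\in\Lambda(p,s)$. If $g\in G*F(V)$ and $pgq^{-1}\in\operatorname{Mon}(\Gamma)$, then either $g\in\Lambda(p,q)$ or the normal form of $g$ begins in this way.*

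*Proof.* Write an element as a shortest product
$$(p_1g_1q_1^{-1})\cdots(p_kg_kq_k^{-1}),\qquad g_i\in\Lambda(p_i,q_i).$$
No factor is trivial, and $q_i\ne p_{i+1}$. So no vertex letter cancels, and the expression is unique. This gives (i). It also gives (ii), because factors of a unit are units in a submonoid of a group.

For (iii), take $(h,s)=(g_1,q_1)$ if $k\ge1$ and $p_1=p$, and $(h,s)=(1,p)$ otherwise. In $g=(p^{-1}m)q$, at most the last vertex letter cancels. If that letter is the displayed $s^{-1}$, then $s=q$ and $g=h$. ∎

To *insert* a rational subset $K$ of a free group from $p$ to $q$, take a trim automaton on new vertices accepting the reduced words of $K$. Then add edges labelled $1$ from $p$ to its initial states and from its terminal states to $q$. A nonempty closed path in this automaton has nontrivial label.

Let $\Omega$ be the set of unknowns of Section 7, and let $t$ be a new letter. The graph $\Gamma_n$ has labels in $F(\Sigma\cup\{t\}\cup\Omega)$ and is the disjoint union of the following parts.

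- For each condition $(*)$ in $\mathcal C_n$, take vertices $p,q,r,f$ and edges $p\xrightarrow{X}q$ and $r\xrightarrow{Y}f$. Insert $K$ from $q$ to $f$, and $K'$ from $p$ to $r$. The set $K_1a^nK_2$ is inserted as $K_1$, a single edge labelled $a^n$, and $K_2$, in series.
- For each $X\in\Omega$, take two isolated edges $p_X\xrightarrow{X}q_X$ and $p'_X\xrightarrow{X}q'_X$.
- Take a vertex $z$ with two loops, labelled $t$ and $t^{-1}$.

Let $\Gamma$ be obtained from $\Gamma_n$ by inserting $R_X$ in place of every edge labelled $X$, and $a^*$ in place of the distinguished edge labelled $a^n$. This graph does not depend on $n$. Let $V$ be its vertex set, and put
$$M'_n=\operatorname{Mon}(\Gamma_n),\qquad N'=\operatorname{Mon}(\Gamma).$$
By Lemma 8.1(ii), the group of units of $N'$ is generated by $u=ztz^{-1}$.

A substitution with all $\sigma(X)\in R_X$, fixing the other letters, maps $M'_n$ into $N'$. For each condition we have $\Lambda(p,f)=XK\cup K'Y$ in $\Gamma_n$. Every other set $\Lambda$ is a set of constants, possibly multiplied on one side by a fixed unknown. Lemma 8.1(i) therefore gives
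$$\sigma\text{ is injective on }M'_n\iff\sigma\text{ solves }\mathcal C_n.\tag{1}$$

### 8.2. Forcing an embedding to be a substitution

We use Ivanov's test word in two letters [Iv].

**Lemma 8.2.** *There is a nontrivial word $t(x,y)$ in the commutator subgroup of $F(x,y)$ with the following property. Let $x_1,y_1,x_2,y_2$ lie in a free group of finite rank, with $x_1y_1\ne y_1x_1$. If $t(x_2,y_2)=t(x_1,y_1)^k$ with $k\ne0$, then $(x_2,y_2)$ is conjugate to $(x_1,y_1)$ by a power of $t(x_1,y_1)$.*

*Proof.* Ivanov's word has the following properties [Lee, Lemmas 1–3]. Its value on a commuting pair is trivial. Its value on a noncommuting pair is nontrivial, is not a proper power, and is not the inverse of any value. Two pairs with the same nontrivial value are conjugate.

So $k=1$ and the two pairs are conjugate. A conjugating element centralizes $t(x_1,y_1)$, and hence is a power of it. ∎

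Put $F=F(x,y)$. The elements $x$ and $t(x,y)$ freely generate a subgroup of infinite index. By M. Hall's theorem, it is a proper free factor of a larger subgroup of $F$, and hence a free factor of subgroups of arbitrarily large rank. We may therefore identify
$$H=F(\Sigma\cup\{t\}\cup V)$$
with a subgroup of $F$, in such a way that $a=x$ and $t=t(x,y)$. Then $N'\subseteq F$ and $M'_n\subseteq F*F(\Omega)$.

Let $S$ be the given finite generating set of $M'_n$, and let $E=\{x,y\}\cup\Omega$. Let $P$ be the set of all prefixes of the reduced words over $E^{\pm1}$ which represent elements of $S$.

Define a graph $\Theta_n$ on new vertices $v_0,\dots,v_5$, with one edge for each label in the following table.

| Edges | Labels |
|---|---|
| $v_0\to v_0$ | $S$ |
| $v_1\to v_0$, $\ v_0\to v_2$, $\ v_1\to v_3$ | $1$ |
| $v_3\to v_2$ | $S\cup\{1\}$ |
| $v_3\to v_4$ | $E\cup\{1\}$ |
| $v_5\to v_3$ | $P$ |

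Each set $\Lambda$ of $\Theta_n$ is either finite or equal to $M'_n$.

Define $\Theta$, with labels in $F$, by making two changes. The loops at $v_0$ are labelled by the generators of $N'$, and the rational set $F$ is inserted in place of each of the last three rows. Put
$$M_n=\operatorname{Mon}(\Theta_n),\qquad N=\operatorname{Mon}(\Theta).$$
The monoid $N$ does not depend on $n$. By Lemma 8.1(ii), its group of units is generated by $v_0uv_0^{-1}$. Every path of $\Theta$ starting at $v_0$ has its label in $N'$.

**Lemma 8.3.** *For every homomorphism $\varphi$ from $M_n$ to a group, the map $m\mapsto\varphi(v_0mv_0^{-1})$ on $M'_n$ extends to a homomorphism of $F*F(\Omega)$.*

*Proof.* Write $[g]_{ij}=\varphi(v_igv_j^{-1})$. Define a homomorphism $\theta$ by $\theta(b)=[b]_{34}[1]_{34}^{-1}$ for $b\in E$.

If $g,gb\in P$ with $b\in E$, then $[g]_{53}[b]_{34}=[gb]_{53}[1]_{34}$. That is, $[gb]_{53}=[g]_{53}\theta(b)$. Induction along prefixes gives $[g]_{53}=[1]_{53}\theta(g)$ for all $g\in P$.

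For $s\in S$, the relation $[1]_{53}[s]_{32}=[s]_{53}[1]_{32}$ now gives $[s]_{32}=\theta(s)[1]_{32}$. Finally,
$$[1]_{10}[s]_{00}[1]_{02}=[1]_{13}[s]_{32},\qquad[1]_{10}[1]_{02}=[1]_{13}[1]_{32}.$$
Hence $[1]_{10}[s]_{00}[1]_{10}^{-1}=[1]_{13}\theta(s)[1]_{13}^{-1}$. A conjugate of $\theta$ is the required extension. ∎

**Theorem 8.4.** *There is a f.g. submonoid $N$ of the free group of rank 2 such that it is undecidable whether a given f.g. submonoid of this group embeds in $N$.*

*Proof.* The monoids $M_n$ and $N$ lie in fixed free groups of finite rank, which embed in the free group of rank 2. Generators of $M_n$ are computable from $n$. By Theorem 7.2, it suffices to prove that $M_n$ embeds in $N$ if and only if $\mathcal C_n$ has a solution with all $\sigma(X)\in R_X$.

Suppose first that $\sigma$ is such a solution. Regard it as a homomorphism $F*F(\Omega)\to F$ fixing $F$. Its extension to the vertex letters maps $M_n$ into $N$, and by (1) it is injective on $M'_n$. By Lemma 8.1(i), we only need to make it injective on finitely many finite sets. It suffices to ensure that it kills no nontrivial element of length at most a given $\mu$.

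No $\sigma(X)$ is a power of $a=x$. So its reduced form is $x^{k_X}w_Xx^{k'_X}$, where $w_X$ begins and ends with $y^{\pm1}$. By Theorem 7.2(ii), we may assume that the $2|\Omega|$ exponents exceed $\mu$ and differ pairwise by more than $\mu$.

Consider a reduced expression $g_0X_1^{\pm1}g_1\cdots X_k^{\pm1}g_k$ of length at most $\mu$, with $g_i\in F$ and $k\ge1$. In its image, consecutive words $w_X^{\pm1}$ are separated by elements $x^ig_lx^{i'}$ with $|i|,|i'|>\mu$.

- If $g_l\notin\langle x\rangle$, such an element reduces to a word beginning and ending with $x^{\pm1}$.
- If $g_l\in\langle x\rangle$, it is a nontrivial power of $x$. Indeed, either $|i+i'|>\mu$, or $i+i'=0$. In the latter case the neighbouring unknowns are mutually inverse, so $g_l\ne1$.

The factors $g_0$ and $g_k$ are too short to cancel the outer powers of $x$. Thus no letter of any $w_X$ cancels, and the image is nontrivial. Hence $M_n$ embeds in $N$.

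Conversely, let $\varphi:M_n\to N$ be an embedding, and let $G$ be the free product of $F$ with the free group on the vertices of $\Theta$. Lemma 8.3 gives a homomorphism $\theta:F*F(\Omega)\to G$ with
$$\varphi(v_0mv_0^{-1})=v_0\theta(m)v_0^{-1}\qquad(m\in M'_n).$$
An embedding sends nontrivial units to nontrivial units, so $\theta(u)=u^k$ with $k\ne0$. Now $u=t(zxz^{-1},zyz^{-1})$, and the two arguments generate $F$. By Lemma 8.2, $\theta$ acts on $F$ as conjugation by a power of $u$. Composing $\varphi$ with conjugation by a unit of $N$, we may assume that $\theta$ fixes $F$.

We claim that $g=\theta(X)$ lies in $R_X$ for every $X\in\Omega$. Dropping the subscript $X$ from the vertices, we have
$$v_0(pgq^{-1})v_0^{-1}\in N,\qquad v_0(p'gq'^{-1})v_0^{-1}\in N.$$
The vertices $p$ and $p'$ lie in different components of $\Gamma$.

Suppose that $g\notin F$. Let $g_0\in F$ be the part of its normal form before the first vertex letter of $\Theta$. Lemma 8.1(iii), applied to $\Theta$, gives $pg_0\in N'$ and $p'g_0\in N'$. So $g_0\in H$. By the same lemma applied to $\Gamma$, the first vertex letter of $g_0$ is the inverse of a vertex reachable from both $p$ and $p'$. This is impossible.

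Thus $g\in F$, and Lemma 8.1(iii) gives $pgq^{-1}\in N'$ and $p'gq'^{-1}\in N'$. In particular $g\in H$. If $g$ contained a vertex letter of $\Gamma$, we would reach the same contradiction. Hence $g\in\Lambda(p,q)=R_X$, as claimed.

So $\theta$ is a substitution with values in the languages $R_X$, and it is injective on $M'_n$. By (1), it solves $\mathcal C_n$. ∎

## 9. Open problems

**Question 9.1.** Does Theorem 6.3 hold for graded targets in arbitrary virtually free groups? Our method would need a version of Theorem 5.4 for equations twisted by a finite group of permutations of the alphabet.

**Question 9.2.** What is the complexity of deciding embeddability in a free monoid? The stabilization argument in Theorem 5.4 gives no explicit bound.

**Question 9.3.** Is it decidable whether a f.g. submonoid of a virtually free group embeds in a free group?

## References

[Bel] A. P. Bel'tyukov, Decidability of the universal theory of natural numbers with addition and divisibility, *J. Soviet Math.* 14 (1980), 1436–1444.

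[CHK] C. Choffrut, T. Harju and J. Karhumäki, A note on decidability questions on presentations of word semigroups, *Theoret. Comput. Sci.* 183 (1997), 83–92.

[CP] M. Crochemore and D. Perrin, Two-way string-matching, *J. ACM* 38 (1991), 651–675.

[CRR] A. J. Cain, E. F. Robertson and N. Ruškuc, Subsemigroups of virtually free groups: finite Malcev presentations and testing for freeness, *Math. Proc. Cambridge Philos. Soc.* 141 (2006), 57–66.

[FS] A. Finkel and Ph. Schnoebelen, Well-structured transition systems everywhere!, *Theoret. Comput. Sci.* 256 (2001), 63–92.

[GS] S. Ginsburg and E. H. Spanier, Semigroups, Presburger formulas, and languages, *Pacific J. Math.* 16 (1966), 285–296.

[HHHL] V. Havlena, M. Hečko, L. Holík and O. Lengál, Negated string containment is decidable, *MFCS 2025*; arXiv:2506.22061.

[Iv] S. V. Ivanov, On certain elements of free groups, *J. Algebra* 204 (1998), 394–405.

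[Jez] A. Jeż, Recompression: a simple and powerful technique for word equations, *J. ACM* 63 (2016), Article 4.

[Lee] D. Lee, On certain C-test words for free groups, *J. Algebra* 247 (2002), 509–540; arXiv:math/0103108.

[Lip] L. Lipshitz, The Diophantine problem for addition and divisibility, *Trans. Amer. Math. Soc.* 235 (1978), 271–283.

[Lot] M. Lothaire, *Combinatorics on Words*, Addison-Wesley, 1983.

[Mak] G. S. Makanin, The problem of solvability of equations in a free semigroup, *Math. USSR-Sb.* 32 (1977), 129–198.

[Min] M. L. Minsky, *Computation: Finite and Infinite Machines*, Prentice-Hall, 1967.

[MMS] S. W. Margolis, J. Meakin and Z. Šunić, Distortion functions and the membership problem for submonoids of groups and monoids, *Contemp. Math.* 372 (2005), 109–129.

[Pla] W. Plandowski, Satisfiability of word equations with constants is in PSPACE, *J. ACM* 51 (2004), 483–496.

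[Sak] J. Sakarovitch, *Elements of Automata Theory*, Cambridge University Press, 2009.

[Sch] K. U. Schulz, Makanin's algorithm for word equations: two improvements and a generalization, *Lecture Notes in Comput. Sci.* 572 (1992), 85–150.

[SZ] P. V. Silva and A. Zakharov, On finitely generated submonoids of virtually free groups, *Groups Complex. Cryptol.* 10 (2018), 63–82.

[Weh] F. Wehrung, Gcd-monoids arising from homotopy groupoids, *Semigroup Forum* 97 (2018), 493–522.
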